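\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\len}{length}
\newcommand{\Tate}{\widehat{\Tor}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
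\newcommand{\q}{\mathfrak q}

\begin{document}

\title[A sharp vanishing theorem for Tor]{A SHARP VANISHING THEOREM FOR TOR OVER COMPLETE INTERSECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be modules of constant rank over a local complete intersection $R$, with $M$, $N$ and $M\otimes_RN$ maximal Cohen-Macaulay, and let $r$ be the smaller of their complexities. O.\ Celikbas proved that $\Tor^R_i(M,N)=0$ for all $i\geq 1$ if $M$ is free in codimension $r$. We lower $r$ to $r-1$ when $R$ contains a field or is normal, and we show, for every $r\geq2$, that it cannot be lowered to $r-2$. The examples disprove a conjecture going back to C.\ Huneke, D.\ Jorgensen and R.\ Wiegand, already over a one-dimensional complete intersection domain.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. A local ring $(R,\m)$ is a \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. An $R$-module is \emph{maximal Cohen-Macaulay} if its depth equals $\dim R$.

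Write $X^n(R)$ for the set of primes of height at most $n$. A module $M$ is \emph{free on} $X^n(R)$ if its localizations at these primes are free. It has \emph{constant rank} if its localizations at the minimal primes are free of one and the same rank. The \emph{complexity} $\cx_R(M)$ is the least $s\geq0$ such that the $i$th Betti number of $M$ is $O(i^{s-1})$. Over a complete intersection it is at most the codimension of the ring.

Suppose $R$ is a complete intersection and $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay, and put $r=\min\{\cx_R(M),\cx_R(N)\}$. Celikbas \cite[1.1]{Ce} proved that $\Tor^R_i(M,N)=0$ for all $i\geq1$ if $M$ is free on $X^r(R)$. If $M$ is only free on $X^{r-1}(R)$, he obtained the vanishing for even $i$. The later criteria in \cite[3.14]{CIPW} and \cite[1.3]{ACS} allow modules of smaller depth, but ask for freeness on $X^c(R)$, where $c$ is the codimension. In \cite[3.10]{CIPW} one step is gained, with respect to $c$, under the hypothesis that Dao's invariant $\eta_c(M,N)$ vanishes. That hypothesis is known to hold for certain isolated singularities \cite{MPSW}.

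A conjecture originating in \cite{HJW} predicts that no freeness is needed beyond a rank: if $M$ has constant rank and $M\otimes_RN$ is a $(c+1)$st syzygy, then $\Tor^R_i(M,N)=0$ for all $i\geq1$. It is stated in \cite[Conjecture 1.1]{CIPW}, and it is recorded as open, also for domains, in \cite[Question 4.4]{ACS}. For $c=1$ it is a theorem of Huneke and Wiegand \cite[2.7]{HW}.

We determine how much freeness is needed. The first result, proved in section 3, says that the odd Tor modules in Celikbas's theorem vanish as well.

\begin{theorem}\label{A}
Let $R$ be a local complete intersection, and let $M$ and $N$ be $R$-modules of constant rank such that $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay. Put $r=\min\{\cx_R(M),\cx_R(N)\}$, and suppose $M$ is free on $X^{r-1}(R)$. Then $\Tor^R_i(M,N)=0$ for all $i\geq1$ in each of the following cases:
\begin{enumerate}
\item $R$ contains a field.
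\item $N$ is free on $X^1(R)$ (e.g., $R$ is normal).
\item $r$ is even, or $r=1$, or $\cx_R(M)\leq\cx_R(N)$.
\end{enumerate}
\end{theorem}

Some hypothesis on ranks is necessary, as $M=N=R/(x)$ over $R=k[[x,y]]/(xy)$ shows. The second result, proved in section 4, says that $r-1$ is the best possible bound for every $r\geq2$.

\begin{theorem}\label{B}
Let $k$ be a field and $r\geq2$. There is a local complete intersection domain $R\supseteq k$ of dimension $r-1$, with an isolated singularity, and there are $R$-modules $M$ and $N$ with these properties:
\begin{enumerate}
\item $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay.
\item $M$ and $N$ are free on $X^{r-2}(R)$, and $\min\{\cx_R(M),\cx_R(N)\}=r$.
\item For all $j\geq0$, one has $\len\Tor^R_{2j+1}(M,N)=\binom{j+r-2}{r-2}$, whereas $\Tor^R_{2j+2}(M,N)=0$.
\end{enumerate}
\end{theorem}

Over a Gorenstein ring a maximal Cohen-Macaulay module is an $n$th syzygy for every $n$, so Theorem \ref{B} disproves the conjecture above. The same construction gives arbitrarily long gaps in Tor over Artinian complete intersections (Corollary \ref{artin}).

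Two problems are not settled here. Theorem \ref{A} omits one case in mixed characteristic (Question \ref{Q1}). Also, we do not decide the Huneke-Wiegand conjecture, where $N=\Hom_R(M,R)$, for complete intersections. Its Gorenstein form was recently disproved in \cite{CGI} and \cite{Ph}.

\section{Preliminary Results}

This section collects the results from the literature on which the proofs depend. We write $D^b(R)$ for the bounded derived category of finitely generated $R$-modules. Over a local ring, a complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finite free modules. If $Y\in D^b(R)$ has homology of finite length, then $\chi(Y)=\sum(-1)^i\len H_i(Y)$.

Over a Gorenstein local ring $R$, the maximal Cohen-Macaulay modules are the nonzero modules $E=\coker(T_1\to T_0)$, where $T$ is an acyclic complex of finite free modules. For a bounded complex $Y$, the \emph{Tate homology} is $\Tate_i(E,Y)=H_i(T\otimes_RY)$. It vanishes when $E$ is free or $Y$ is perfect. It agrees with $\Tor^R_i(E,Y)$ for $i\gg0$, and for $i\geq1$ when $Y$ is a module. Its relation to depth is the following special case of a theorem of Asgharzadeh, Celikbas and Sadeghi.

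\begin{theorem}[{\cite[3.1]{ACS}}]\label{depth}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d$, and let $E$ and $P$ be maximal Cohen-Macaulay modules such that every $\Tate_i(E,P)$ has finite length. Then $H^i_\m(E\otimes_RP)\cong\Tate_{-i}(E,P)$ for $0\leq i<d$.
\end{theorem}

Complexity enters through a theorem of Avramov.

\begin{theorem}[{\cite[3.6]{Av}; cf.\ \cite[1.3]{Jo}}]\label{deform}
Let $R$ be a complete intersection which is complete and has infinite residue field, and let $P$ be a module of complexity $r$. Then $R=B/(f_1,\dots,f_r)$, where $B$ is a complete local complete intersection, $f_1,\dots,f_r$ is a regular sequence, and $P$ is perfect over $B$. If $R$ contains a field, then $B$ can be chosen to contain one.
\end{theorem}

The next lemma comes from the extension theorem of Thomason and Trobaugh. The idea of using their localization theory to produce complexes with homology of finite length is due to Roberts and Srinivas \cite{RS}, who explained the example of \cite{DHM} in this way.

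\begin{lemma}\label{extend}
Let $R$ be a local ring with punctured spectrum $U$, and let $C\in D^b(R)$. Suppose $C|_U$ is perfect and has class zero in $K_0(U)$. Then there is an exact triangle $F\to C\to L$ in which $F$ is perfect and $L$ is a bounded complex of modules of finite length.
\end{lemma}

\begin{proof}
By \cite[5.2.2]{TT}, a perfect complex on $U$ extends to a perfect complex on $\Spec R$ if and only if its class in $K_0$ does. Hence $F'|_U\cong C|_U$ for some perfect $F'$. This isomorphism corresponds to a map $F'\to\RG(U,C)$.

Let $J_n$ be the fiber of the map from $R$ to the Koszul complex on the $n$th powers of a system of parameters. Then $\RG(U,C)$ is the colimit of the complexes $\RHom_R(J_n,C)$. Since $F'$ is perfect, our map factors through one of them. We obtain a map $F=F'\otimes_RJ_n\to C$ which is an isomorphism on $U$. Its cone has homology of finite length, and so it is quasi-isomorphic to a bounded complex of modules of finite length.
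\end{proof}

The remaining results are needed only for Theorem \ref{A}. Fix a prime $\ell\geq5$ and an integer $\nu\geq1$, and put $\Lambda=\ZZ/\ell^\nu$. For a closed subset $Z$ of a scheme $Y$, let $K^Z(Y)$ be the $K$-theory spectrum of perfect complexes supported on $Z$, and let $G(Y)$ be that of coherent sheaves. Put $\KK^Z(Y)=L_{K(1)}K^Z(Y)/\ell^\nu$. This is $K$-theory modulo $\ell^\nu$ with the Bott element inverted. We omit $Z$ when $Z=Y$. Cohomology with coefficients in $\Lambda(j)$ is \'etale cohomology.

\begin{theorem}[{\cite{Th}, \cite[11.5]{TT}, \cite{CM}}]\label{descent}
Let $Y$ be a finite-dimensional Noetherian $\ZZ[1/\ell]$-scheme whose residue fields have uniformly bounded $\ell$-cohomological dimension. Then $\KK$ is a Postnikov complete sheaf of spectra on the \'etale site of $Y$, with homotopy sheaves $\pi_{2j}\KK=\Lambda(j)$ and $\pi_{2j+1}\KK=0$.
\end{theorem}

The hypothesis holds for schemes of finite type over $\ZZ[1/\ell]$. By \cite[XVIII$_{\rm A}$]{ILO} it also holds for complete local $\ZZ[1/\ell]$-algebras with algebraically closed residue field, and hence for their localizations and for henselizations of these. No other schemes will occur in section 3, apart from open subsets of such. For an algebraically closed field $k$, the map $K_0(k)\to\KK_0(k)$ is the reduction $\ZZ\to\ZZ/\ell^\nu$.

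Let $\KK_{\geq a}$ be the $a$-connective cover of the sheaf $\KK$, and let $F^a\KK^Z_0(Y)$ be the image of $\pi_0\RG_Z(Y,\KK_{\geq a})$. This filtration is compatible with pullbacks and products. One has $F^{2j-1}=F^{2j}$, and $F^{2j}/F^{2j+2}$ is a subquotient of $H^{2j}_Z(Y,\Lambda(j))$. If $H^q_Z(Y,\Lambda(j))=0$ for all $q<n$ and all $j$, then $F^n\KK^Z_0(Y)=\KK^Z_0(Y)$. If moreover $n$ is even, there is a natural \emph{leading term} map $\KK^Z_0(Y)\to H^n_Z(Y,\Lambda(n/2))$, with kernel $F^{n+2}$.

\begin{theorem}\label{etale}
The following hold for Noetherian $\ZZ[1/\ell]$-schemes.
\begin{enumerate}
\item \textnormal{(\cite[3.1.3 and 7.1.2]{CS})} If the local rings of $Y$ are complete intersections and $Z$ has codimension at least $n$, then $H^q_Z(Y,\Lambda(j))=0$ for $q<n$.
\item \textnormal{(Gabber, \cite[XV and XVIII$_{\rm A}$]{ILO})} Let $(A,\m)$ be an excellent strictly henselian local ring of dimension $d$. Then $H^q_\m(A,\Lambda)=0$ for $q>2d$. If $Y$ is affine and \'etale over $A$, then $H^q(Y,\Lambda)=0$ for $q>d$.
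\item \textnormal{(\cite{Ga})} If $(A,I)$ is a henselian pair, then $H^q(A,\Lambda(j))\cong H^q(A/I,\Lambda(j))$ for all $q$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{A}}

We will reduce the theorem to the vanishing of Hochster's invariant $\theta$ \cite{Ho} over an auxiliary ring. We then prove this vanishing in two cases, according to which of the two modules is free on the punctured spectrum.

\begin{setup}\label{set}
Let $B$ be a complete local complete intersection with algebraically closed residue field $k$, and choose $\ell\neq\operatorname{char}k$. Let $f_1,\dots,f_r$ be a regular sequence in $B$, with $r\geq1$. Put $B_j=B/(f_1,\dots,f_j)$ and $R=B_r$, and let $U$ be the punctured spectrum of $R$. Let $P,E\in D^b(R)$, where $P$ is perfect over $B$ and $\Tor^R_i(P,E)$ has finite length for $i\gg0$.

Put $P^{(j)}=P\lt_{B_j}R\in D^b(R)$. Then $P^{(r)}=P$, the complex $P^{(0)}$ is perfect over $R$, and change of rings gives exact triangles
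\begin{equation}\tag{3.1.1}
P^{(j)}[1]\to P^{(j-1)}\to P^{(j)}\to P^{(j)}[2]\qquad(1\leq j\leq r).
\end{equation}
Therefore, for $i\gg0$, the modules $\Tor^{B_1}_i(P,E)=\Tor^R_i(P^{(1)},E)$ have finite length and are periodic of period two. Define
$$\theta(P,E)=\len\Tor^{B_1}_{2i}(P,E)-\len\Tor^{B_1}_{2i+1}(P,E)\qquad(i\gg0).$$
Where it is defined, $\theta$ is additive on exact triangles in each variable. It vanishes if $P$ or $E$ is perfect over $R$. Counting lengths along (3.1.1), with $j=1$, gives
\begin{equation}\tag{3.1.2}
\theta(P,E)=\chi(P\lt_BE)\quad\text{if $P$ or $E$ has homology of finite length.}
\end{equation}
\end{setup}

The first lemma is a form, for Tate homology, of the rigidity arguments in \cite[2.3]{Jo} and \cite[6.3]{Da}.

\begin{lemma}\label{rigid}
In Setup \ref{set}, let $P$ and $E$ be maximal Cohen-Macaulay modules. Suppose $\Tate_i(E,P)$ vanishes for $r+1$ consecutive values of $i$, or that it vanishes for $r$ consecutive values and $\theta(P,E)=0$. Then it vanishes for all $i\in\ZZ$.
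\end{lemma}

\begin{proof}
Put $h^j_i=\Tate_i(E,P^{(j)})$. By (3.1.1) there are exact sequences
$$h^j_{i-1}\to h^{j-1}_i\to h^j_i\to h^j_{i-2}\to h^{j-1}_{i-1}.$$
Descending on $j$, we see that $h^j$ vanishes in $j+1$ consecutive degrees in the first case, and in $j$ consecutive degrees in the second. Also, $h^j$ has period two whenever $h^{j-1}=0$. Since $h^0=0$, either hypothesis gives $h^1=0$. Then $h^2=\dots=h^r=0$ in turn.
\end{proof}

\begin{lemma}\label{half}
Let $(B,\n)$ be as in Setup \ref{set}, let $L$ be a perfect $B$-complex with homology of finite length, and let $E$ be a $B$-module with $2\dim E<\dim B$. Then $\chi(L\lt_BE)=0$.
\end{lemma}

\begin{proof}
We may assume $E\neq0$. Put $n=\dim B$ and $A=B/\operatorname{ann}E$. The number in question is the image of $[L]$ under the maps of spectra $K^\n(B)\to K^\n(A)\to K(k)$, where the second is given by $-\lt_AE$ and d\'evissage. By Theorem \ref{etale}(1), the class of $L$ lies in $F^n\KK^\n_0(B)$. By Theorem \ref{etale}(2), $F^n\KK^\n_0(A)=0$. So the number is divisible by $\ell^\nu$ for every $\nu$.
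\end{proof}

\begin{prop}\label{first}
In Setup \ref{set}, suppose $\dim R=r$, that $P$ is a module which is locally free on $U$, and that $E$ is a module of constant rank. Then $\theta(P,E)=0$.
\end{prop}

\begin{proof}
The function $\theta(P,-)$ is defined on all modules. Dividing $E$ by a free submodule of the same rank, we may assume $\dim E\leq r-1$. If $r=1$, then (3.1.2) gives $\theta(P,E)=\len(E)\cdot\chi(P\lt_Bk)$. This is zero because $P$ is a torsion $B$-module.

Let $r\geq2$. Put $B'=B/(f_r)$, and let $\theta'$ be the invariant attached to the presentation $R=B'/(f_1,\dots,f_{r-1})$. The complex $C=P^{(r-1)}$ is isomorphic to $P\lt_BB'$ over $B'$, and to $P\lt_{B_1}B'/(f_1)$ over $B'/(f_1)$. Hence $C$ is perfect over $B'$, and $\theta'(C,E)=\theta(P,E)$.

By (3.1.1), $C|_U$ is perfect of class zero. Let $L$ be the complex given by Lemma \ref{extend}. It is perfect over $B'$, and
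$$\theta'(C,E)=\theta'(L,E)=\chi(L\lt_{B'}E).$$
Since $\dim B'=2r-1>2\dim E$, this is zero by Lemma \ref{half}.
\end{proof}

For the second case we need to know that a certain leading term vanishes.

\begin{lemma}\label{lead}
Let $B$ be as in Setup \ref{set}. Let $y_1,\dots,y_n$ be a regular sequence in $B$, with $n\geq2$ even, and let $P$ be a perfect $B$-complex supported on $Z=V(y_1,\dots,y_n)$. Then $[P]\in F^{n+2}\KK^Z_0(B)$ under either of these conditions:
\begin{enumerate}
\item For each generic point $\q$ of $Z$, the class of $P_\q$ in $K^\q_0(B_\q)$ is that of a Koszul complex on $n$ elements.
\item $B$ contains a field.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{etale}(1), the leading term of $[P]$ in $H^n_Z(B,\Lambda(n/2))$ is defined. Applying the same theorem to closed subsets of codimension $n+1$, we see that such a leading term is zero as soon as it is zero at the generic points of the support.

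(1) The Koszul complex is either acyclic or a tensor product of $n$ Koszul complexes on non-zerodivisors. Each factor has class in $F^1=F^2$, with its own support. Hence the product lies in $F^{2n}\subseteq F^{n+2}$.

(2) We first pass to a scheme of finite type. Write $B=Q/(\underline g)$, where $Q=k[[\underline x]]$ and $\underline g$ is a regular sequence, and extend $\underline g,\underline y$ to a system of parameters $\underline t$ of $Q$. Let $O$ be $\FF_p$ or $\ZZ[1/\ell]$, according as $k$ has characteristic $p$ or $0$. By Popescu's theorem \cite{Po}, $Q$ is a filtered colimit of smooth $O[\underline x]$-algebras $A$. For $A$ large enough, $\underline t$ lifts to $A$ with $\underline x\subseteq\sqrt{(\underline t)}$, and $P$ descends to a perfect complex on $Y=\Spec A/(\underline g)$ supported on $W=V(\underline y)$. As $\underline x$ is $A$-regular, so is $\underline t$ at the image of the closed point of $\Spec Q$. After shrinking $\Spec A$ around that point, $Y$ is locally a complete intersection and $W$ has pure codimension $n$. In characteristic zero we also invert an integer to make $Y$ and $W$ flat over $O$. It is enough to show that the leading term $\lambda\in H^n_W(Y,\Lambda(n/2))$ vanishes at the generic points of $W$.

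We may therefore shrink $Y$ around one of these points, so that $W$ is connected and smooth over $O$ and the local cohomology sheaves $\HH^q_W(\ZZ/\ell)$ are locally constant on $W$. By generic base change \cite[1.9]{De}, we may also assume that they commute with passage to the fibers over $\Spec O$. Both properties then hold for every $\ZZ/\ell^\nu$. Now $\lambda$ is a section of a locally constant sheaf on $W$, and it can be tested on one closed fiber. So we may assume that $Y$ is of finite type over $\FF_p$, of pure dimension $D$.

As $\nu$ varies, the classes $\lambda$ form a section of $\HH^n_W(\ZZ_\ell)(n/2)$. This sheaf is torsion-free, because $\HH^{n-1}_W(\ZZ/\ell)=0$. A section is fixed by Frobenius, so it suffices to prove that $\HH=\HH^n_W(\QQ_\ell)$ has weights less than $n$.

By Theorem \ref{etale}(1), $\QQ_\ell[D]$ is a perverse sheaf on $Y$. It has weights at most $D$, and its largest perverse subsheaf supported on $W$ is $\HH[D-n]$. The graded quotient of weight $D$ of $\QQ_\ell[D]$ is geometrically semisimple \cite[5.3.5 and 5.3.8]{BBD}. The image of $\HH[D-n]$ in this quotient has the form $\mathcal L[D-n]$, with $\mathcal L$ lisse on $W$, and it is geometrically a direct summand. This gives a surjection $\QQ_\ell[D]\to\mathcal L[D-n]$ over $\overline{\FF}_p$. But the group of such maps is $H^{-n}(W_{\overline{\FF}_p},\mathcal L)=0$, so $\mathcal L=0$. Thus $\HH[D-n]$ has weights less than $D$, as required.
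\end{proof}

The next proof expresses $\theta$ through a class in $K_1$. This follows the approach of Buchweitz and van Straten \cite{BS} and of Walker \cite{Wa} to isolated hypersurface singularities.

\begin{prop}\label{second}
In Setup \ref{set}, suppose $\dim R=r\geq2$, that $P$ and $E$ are modules of constant rank, and that $E$ is locally free on $U$. If $r$ is odd, suppose further that $B$ contains a field or that $P$ is free on $X^1(R)$. Then $\theta(P,E)=0$.
\end{prop}

\begin{proof}
Put $(a,b)=(r+2,r)$ if $r$ is even, and $(a,b)=(r+3,r-1)$ if $r$ is odd. In both cases $a+b=2r+2$.

\emph{Step 1: the classes of $P$ and $E$.} Replace $P$ by its quotient by a free submodule of the same rank, which does not change $\theta$. Then $P$ is supported on $Z=V(f_1,\dots,f_r,y)$ for some $y$ that extends the regular sequence. We claim that
\begin{equation}\tag{3.6.1}
[P]\in F^a\KK^Z_0(B).
\end{equation}
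For even $r$ this follows from Theorem \ref{etale}(1), since $F^{r+1}=F^{r+2}$. For odd $r$ it follows from Lemma \ref{lead} with $n=r+1$, once we check condition (1) of that lemma when the original module was free on $X^1(R)$. In that case $P_\q$ is the cokernel of a square matrix $\psi$ over the one-dimensional ring $R_\q$. The ring $R_\q[1/y]$ is Artinian, so $\psi$ and $\det\psi$ have the same class in its $K_1$. Therefore $[P_\q]=[R_\q/(\det\psi)]$ in $K^\q_0(R_\q)$. Over $B_\q$ this is the class of the Koszul complex on $f_1,\dots,f_r$ and a lift of $\det\psi$.

Let $e$ be the rank of $E$. The class $\varepsilon=[E|_U]-e[\mathcal O_U]$ has rank zero. By Theorem \ref{etale}(1), $H^q(U,\Lambda(j))=H^{q+1}_\m(R,\Lambda(j))=0$ for $0<q<r-1$. Hence
\begin{equation}\tag{3.6.2}
\varepsilon\in F^b\KK_0(U).
\end{equation}

\emph{Step 2: a formula for $\theta$.} Put $S=B/(f_2,\dots,f_r)$ and $f=f_1$, so that $R=S/(f)$. Let $\iota\colon\Spec R\to\Spec S$ be the inclusion. By additivity, the natural triangles $Y[1]\to\iota^*\iota_*Y\to Y$, for $Y\in D^b(R)$, give a null-homotopy of $\iota^*\iota_*$ on $G(R)$. The cofiber of $\iota_*\colon G(R)\to G(S)$ is $G(S[1/f])$. So $\iota^*$ factors through a specialization map
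$$\sigma\colon G(S[1/f])\to G(R).$$
This map is $K(S)$-linear and commutes with flat base change in $S$. As $E|_U$ is locally free, we get a map of fiber sequences
$$\begin{CD}
K^{V(f)}(S)@>>>K(S)@>>>K(S[1/f])\\
@VV{\varphi}V@VV{-\lt_SE}V@VV{\sigma(-)|_U\cdot[E|_U]}V\\
K(k)@>>>G(R)@>>>G(U)
\end{CD}$$
in which $\varphi$ is induced by the right square.

Over $S$, the $R$-complex $P^{(1)}$ is the perfect complex $P\lt_BS$. We claim that $\varphi([P^{(1)}])=\theta(P,E)$ in $K_0(k)=\ZZ$. Put $Y=P^{(1)}\lt_RE$. By construction, $\varphi([P^{(1)}])$ is represented by $P^{(1)}\lt_SE$, together with the trivialization of its class on $U$ given by the triangle
$$Y[1]\to P^{(1)}\lt_SE\to Y\to Y[2].$$
The last map is an isomorphism on homology in large degrees. So, for $n\gg0$, homological truncation gives a triangle
$$(\tau_{\leq n}Y)[1]\to P^{(1)}\lt_SE\to\tau_{\leq n+2}Y$$
in $D^b(R)$, which restricts to the previous one on $U$. Thus $\varphi([P^{(1)}])$ is represented by $[\tau_{\leq n+2}Y]-[\tau_{\leq n}Y]$, trivialized on $U$ by the natural map $\tau_{\leq n+2}Y\to\tau_{\leq n}Y$. In other words, it is the Euler characteristic of the fiber of that map. This is $(-1)^n(\len H_{n+2}(Y)-\len H_{n+1}(Y))=\theta(P,E)$, as claimed.

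Since $B$ is strictly henselian, $\RG(\Spec B,\KK_{\geq a})$ is $a$-connective. By (3.6.1), $[P]$ is therefore the boundary of an element of $\pi_1\RG(\Spec B\setminus Z,\KK_{\geq a})$. Let $\alpha$ be its pullback to $\Spec S[1/f]$. The boundary of $\alpha$ in $\KK^{V(f)}_0(S)$ is $[P^{(1)}]$. Apply $L_{K(1)}(-)/\ell^\nu$ to the diagram, and let $\partial$ be the boundary map of its lower row. As $\sigma(\alpha)$ is defined on all of $\Spec R$, we have $\partial(\sigma(\alpha)|_U)=0$. Hence
\begin{equation}\tag{3.6.3}
\theta(P,E)\equiv\pm\,\partial\big(\sigma(\alpha)|_U\cdot\varepsilon\big)\pmod{\ell^\nu}.
\end{equation}

\emph{Step 3: the product vanishes.} Choose $s_1,\dots,s_r\in S$ lifting a system of parameters of $R$. For a nonempty subset $I\subseteq\{1,\dots,r\}$, let $S_I$ be the henselization of $S[1/\prod_{i\in I}s_i]$ along $(f)$, and put $R_I=S_I/(f)$. The schemes $\Spec R_I$ are the intersections of the members of an affine cover of $U$. By Theorem \ref{etale}(3),
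$$\textstyle\lim_I\RG(S_I,\KK_{\geq b})\simeq\lim_I\RG(R_I,\KK_{\geq b})\simeq\RG(U,\KK_{\geq b}).$$
So, by (3.6.2), $\varepsilon$ comes from an element $\tilde\varepsilon$ of $\pi_0$ of the left side. The specialization maps $G(S_I[1/f])\to G(R_I)$ are $K(S_I)$-linear and natural in $I$. Therefore $\sigma(\alpha)|_U\cdot\varepsilon$ is the image of
$$\textstyle\alpha\cdot\tilde\varepsilon\in\pi_1\lim_I\RG(S_I[1/f],\KK_{\geq2r+2}).$$

Each ring $S_I[1/f]$ is a filtered colimit of \'etale $S$-algebras, and $\dim S=r+1$. By Theorem \ref{etale}(2), each term of this limit is $(r+1)$-connective. A limit over the nonempty subsets of $\{1,\dots,r\}$ lowers connectivity by at most $r-1$. So the limit is $2$-connective, and its $\pi_1$ is zero. By (3.6.3), $\theta(P,E)$ is divisible by $\ell^\nu$ for every $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(P,E)=(M,N)$ if $\cx_R(M)\leq\cx_R(N)$, and let $(P,E)=(N,M)$ otherwise. It suffices to show that $\Tate_i(E,P)=0$ for all $i$. Suppose not, and let $\q$ be minimal in the union of the supports of these modules. Then $M_\q$ is not free, so $d=\dim R_\q\geq r$.

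Replace $R$ by a complete flat local extension of $R_\q$ whose maximal ideal is generated by $\q$ and whose residue field is algebraically closed. This is again a complete intersection. The conditions on depth, rank and freeness are preserved, and $P$ now has some complexity $\rho\leq r$. The modules $\Tate_i(E,P)$ have finite length and are not all zero, so $\rho\geq1$. By Theorem \ref{deform}, we are in Setup \ref{set}, with a sequence of length $\rho$.

Theorem \ref{depth} gives $\Tate_i(E,P)=0$ for $-d<i\leq0$. If $d>\rho$, this contradicts Lemma \ref{rigid}. Hence $d=\rho=r$, and $M$ is locally free on $U$. If $P=M$ or $r=1$, then $P$ is locally free on $U$, and Proposition \ref{first} applies. Otherwise $E=M$ and $r\geq2$, and each of the conditions (1), (2), (3) allows us to apply Proposition \ref{second}. In all cases $\theta(P,E)=0$, which again contradicts Lemma \ref{rigid}.
\end{proof}

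\section{Proof of Theorem \ref{B} and Some Applications}

Over a complete intersection of large dimension it is easy to find a gap in Tate homology; cf.\ \cite[4.1]{Jo}. In view of Theorem \ref{depth}, the problem is to lower the dimension without shortening the gap. Reducing both modules modulo a non-zerodivisor does shorten it. We will instead use Lemma \ref{extend} to replace one argument by a complex of modules of finite length. That complex is already defined over every sufficiently deep quotient, so only the other argument has to be reduced.

Let $k$ be a field and $m\geq r\geq2$. Put $Q=k[x_1,\dots,x_m,y_1,\dots,y_{m+r-1}]$ and
$$A=Q/(f_1,\dots,f_r),\qquad f_j=\sum_{i=1}^mx_iy_{i+j-1}.$$
Rings of a similar kind appear in \cite[Section 8]{Da}.

\begin{lemma}\label{geom}
The sequence $f_1,\dots,f_r$ is regular, and $\dim A=2m-1$. The singular locus of $A$ lies in $V(\underline x)$ and has dimension at most $2r-2$. If $m>r$, then $A$ is a domain.
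\end{lemma}

\begin{proof}
Identify vectors $x=(x_i)$ and $c=(c_1,\dots,c_r)$ with the polynomials $\sum x_it^{i-1}$ and $\sum c_jt^{j-1}$. Identify $y$ with the linear form $t^{h-1}\mapsto y_h$. Then $\sum c_jf_j=y(cx)$.

For $x\neq0$ multiplication by $x$ is injective, so the $f_j$ are independent linear forms in $y$. Thus $\Spec A\setminus V(\underline x)$ is a vector bundle of rank $m-1$ over $\mathbb A^m\setminus\{0\}$. It is smooth and irreducible of dimension $2m-1$, while $\dim V(\underline x)=m+r-1\leq2m-1$. So the sequence is regular. If $m>r$, this open set is dense, and the Cohen-Macaulay ring $A$ is a domain.

The Jacobian matrix drops rank at a point $(0,y)$ exactly when there is a $c\neq0$ with $y(cx)=0$ for all $x$. For each $c\in\mathbb P^{r-1}$, this confines $y$ to a linear space of dimension $r-1$. The bound on the singular locus follows.
\end{proof}

For a field extension $K$ of $k$, let $(B_K,\n)$ be the localization of $A\otimes_kK$ at its homogeneous maximal ideal.

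\begin{prop}\label{construct}
There is an integer $n\geq2$ with the following property. Let $K$ be any extension field of $k$, let $z_1,\dots,z_s\in\n^n$ be a regular sequence in $B_K$, and put $R=B_K/(\underline z)$. Then $R$ has maximal Cohen-Macaulay modules $M$ and $N$ such that:
\begin{enumerate}
\item $M$ is locally free of constant rank on the punctured spectrum, and $\cx_R(N)\leq r$.
\item With the two terms expanded in powers of $t$ and of $t^{-1}$, respectively,
$$\sum_{i\in\ZZ}\len\Tate_i(N,M)\,t^i=\frac{t}{(1-t^2)^{r-1}}+\frac{t^{1-r}}{(1-t^{-2})^{r-1}}.$$
\item If $\dim R\leq r-1$, then $M\otimes_RN$ is maximal Cohen-Macaulay.
\end{enumerate}
\end{prop}

\begin{proof}
Localize $Q$ at the origin, and put $B=B_k$ and $B'=Q/(f_1,\dots,f_{r-1})$. Consider the $B$-modules $E=Q/(\underline x)$ and $E'=Q/(\underline y)$, and the complex
$$C=E'\lt_{B'}B\in D^b(B).$$

We first compute the Tate homology of $E$ against $C$. Koszul complexes give $E\lt_QE'\cong k$ and $\RHom_Q(E,E')\cong k[-m]$. Now divide by $f_1,\dots,f_{r-1}$, one at a time. At each stage the homology lies in degrees of a single parity, so the change of rings long exact sequence breaks into short exact sequences. This yields
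\begin{equation}\tag{4.2.1}
\begin{aligned}
\sum_i\len\Tor^{B'}_i(E,E')\,t^i&=(1-t^2)^{1-r},\\
\sum_i\len\Ext^i_{B'}(E,E')\,t^i&=t^m(1-t^2)^{1-r}.
\end{aligned}
\end{equation}

The ring $E$ is a regular quotient of $B$ of codimension $m-r$. Hence $E^\dagger=\RHom_B(E,B)\cong E[r-m]$. Let $F$ and $F'$ be minimal free resolutions of $E$ and $E^\dagger$ over $B$. Biduality gives a quasi-isomorphism $F\to\Hom_B(F',B)$. Its shifted cone $T$ is an acyclic complex of finite free modules, which agrees with $F$ in large degrees. There is an exact triangle
$$T\otimes_BC\to E\lt_BC\to\RHom_B(E^\dagger,C).$$
The middle term is $E\lt_{B'}E'$. Since $C\cong\RHom_{B'}(B,E')[1]$, the last term is $\RHom_{B'}(E,E')[m-r+1]$. By (4.2.1), these two complexes have homology in the disjoint sets of degrees $\{0,2,4,\dots\}$ and $\{1-r,-1-r,\dots\}$. Therefore
\begin{equation}\tag{4.2.2}
\sum_{i\in\ZZ}\len H_i(T\otimes_BC)\,t^i=\frac1{(1-t^2)^{r-1}}+\frac{t^{-r}}{(1-t^{-2})^{r-1}}.
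\end{equation}

Next we replace $C$. By Lemma \ref{geom}, the support of $E'$ meets the singular locus of $B$ only at $\n$. So $E'$ is perfect on the punctured spectrum $U$ of $B$. The triangle $E'[1]\to C\to E'$ shows that $C|_U$ is perfect of class zero. By Lemma \ref{extend}, there is a bounded complex $L$ of modules of finite length and a map $C\to L$ with perfect cone. Hence $H_i(T\otimes_BL)\cong H_i(T\otimes_BC)$ for all $i$. Choose $n\geq2$ such that $\n^n$ annihilates every term of $L$. All of this is compatible with extension of the field, with the same $n$, so for the rest of the proof we may take $K=k$.

Now $L$ is a complex of $R$-modules. The complex $\overline T=T\otimes_BR$ is acyclic, because $R$ is perfect over $B$. Moreover $\overline T\otimes_RL=T\otimes_BL$. Let $H$ be a minimal free resolution of $L$ over $R$. For a fixed $q\gg0$, put
$$M=\coker(H_{q+1}\to H_q),\qquad N=\coker(\overline T_{-q}\to\overline T_{-q-1}).$$
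The triangle $H_{<q}\to L\to M[q]$ gives
$$H_{i-q-1}(\overline T\otimes_RM)\cong H_{i-1}(\overline T\otimes_RL)\cong H_{i-1}(T\otimes_BC).$$
So $M$ and $N$ are nonzero, and hence maximal Cohen-Macaulay. The left side is $\Tate_i(N,M)$, and (2) follows from (4.2.2).

The complex $H$ is split exact on the punctured spectrum of $R$, so $M$ is locally free of constant rank there. Since $B$ has codimension $r$, the ranks of the $F_i$ are $O(i^{r-1})$, and so $\cx_R(N)\leq r$. This proves (1). Finally, (2) shows that $\Tate_{-i}(N,M)=0$ for $0\leq i\leq r-2$, and (3) follows from Theorem \ref{depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $m=2r-1$, so that $A$ is a domain of dimension $4r-3$. Let $n$ be as in Proposition \ref{construct}, and put $s=3r-2$. Let $z_1,\dots,z_s$ be forms of degree $n$ whose coefficients are independent indeterminates, and let $K$ be the field they generate over $k$. These forms are a regular sequence on $A\otimes_kK$. The quotient $A'$ is a graded complete intersection of dimension $r-1\geq1$.

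Consider the scheme of pairs consisting of a point of $\Proj A$ and $s$ forms of degree $n$ vanishing at it. It is a vector bundle over $\Proj A$. So it is integral, and it is regular over the regular locus of $\Proj A$. Its generic fiber over the space of coefficients is $\Proj A'$. By Lemma \ref{geom}, the singular locus of $\Proj A$ has dimension at most $2r-3<s$, so its preimage misses the generic fiber. Thus $\Proj A'$ is integral and regular. As $A'$ is Cohen-Macaulay of positive dimension, it is a domain, and it is regular away from the vertex.

Let $R$ be the localization of $A'$ at the vertex, and take $M$ and $N$ from Proposition \ref{construct}. That proposition gives assertions (1) and (3) of the theorem. Both modules have constant rank, since $R$ is a domain. They are free on $X^{r-2}(R)$, since $R$ is regular at those primes. Finally $\cx_R(N)\leq r$. If one of the two complexities were less than $r$, Theorem \ref{A} would give $\Tor^R_1(M,N)=0$, contrary to (3).
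\end{proof}

The smallest cases deserve to be stated separately. They do not depend on section 3.

\begin{corollary}\label{dimone}
There is a one-dimensional complete intersection domain $(R,\m)$ of codimension six, with torsion-free modules $M$ and $N$, such that $M\otimes_RN$ is torsion-free and $\Tor^R_i(M,N)\cong R/\m$ for every odd $i\geq1$. If one asks only that $M$ have constant rank, instead of asking that $R$ be a domain, there is such an example in codimension four.
\end{corollary}

\begin{proof}
For the first statement, take $r=2$ in the construction above, so that $m=3$ and $s=4$. For the second, take $m=r=s=2$ in Proposition \ref{construct}. In both cases the codimension is $r+s$.
\end{proof}

Jorgensen asked whether, over a complete intersection, two or more consecutive Tor modules can vanish and be followed by a nonzero one when $M\otimes_RN$ has finite length; see \cite{Jo} and \cite[4.10]{Ce}. This happens even in dimension zero.

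\begin{corollary}\label{artin}
For every field $k$ and every $g\geq1$, there is an Artinian complete intersection $k$-algebra $R$ with modules $M$ and $N$ such that
$$\Tor^R_1(M,N)=\dots=\Tor^R_g(M,N)=0\quad\text{and}\quad\Tor^R_{g+1}(M,N)\neq0.$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{construct} with $m=r=g+1$ and $K=k$, and with $\underline z$ a system of parameters. Then $\Tate_i(N,M)$ vanishes for $1-g\leq i\leq0$ and is nonzero for $i=1$. Replacing $N$ by its $g$th cosyzygy raises these degrees by $g$.
\end{proof}

We close with two questions. The first is the case left out of Theorem \ref{A}. It would have a positive answer if Lemma \ref{lead}(2) held in mixed characteristic.

\begin{question}\label{Q1}
Does the conclusion of Theorem \ref{A} hold when $R$ contains no field, $N$ is not free on $X^1(R)$, and $r=\cx_R(N)<\cx_R(M)$ is odd and at least three?
\end{question}

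\begin{question}
The conjecture of \cite[1.1]{CIPW} is true in codimension at most one, and by Corollary \ref{dimone} it is false in codimension four. Is it true in codimension two or three?
\end{question}

\end{document}
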